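# On Fermat equations in isogenous $j$-invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound from below the Galois orbits of the points in which special curves of $Y(1)^n$ meet a hypersurface of Fermat type, or one with no torsion point at infinity. It follows that a Fermat equation in any number of variables has only finitely many solutions of bounded degree in distinct, isogenous, non-special $j$-invariants. We deduce the Zilber-Pink conjecture for the corresponding varieties of codimension two, including all linear ones.

**Mathematics Subject Classification:** 11G18, 11G16, 11J86, 03C64.

## 1. Introduction

Consider the solutions of $x_1+\dots+x_n=1$ whose coordinates generate a multiplicative group of rank one. By a theorem of Bombieri and Zannier, the non-degenerate ones have bounded height. Bombieri, Masser and Zannier [8] used such bounds to prove the Zilber-Pink conjecture (ZP; see [25, 26]) for subvarieties of $\mathbb G_{\rm m}^n$ of codimension two. We study the modular counterpart.

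Points $x,y\in Y(1)=\mathbb C$ are *isogenous* if $\Phi_N(x,y)=0$ for some modular polynomial $\Phi_N$. Unless they are *special* (singular moduli), $N$ is unique, and we denote it by $\delta(x,y)$. In his paper on the modular Fermat equation [21], Pila formulated the Strong Galois-Orbit Hypothesis (SGH): there are absolute constants $c,\eta>0$ such that
$$[\mathbb Q(x,y):\mathbb Q]\ge c\,\delta(x,y)^\eta$$
for non-special isogenous algebraic $x,y$. He showed that it implies ZP for $Y(1)^n$. We prove its conclusion for the solutions of any Fermat equation. Write $\deg x=[\mathbb Q(x):\mathbb Q]$ for $x\in\overline{\mathbb Q}^n$.

**1.1. Theorem.** *Let $D\ge1$, $a_1,\dots,a_n\in\overline{\mathbb Q}^\times$ and $b\in\overline{\mathbb Q}$. There are $c,\eta>0$ such that every solution of*
$$a_1x_1^D+\dots+a_nx_n^D=b$$
*in distinct, non-special, pairwise isogenous numbers is algebraic and satisfies*
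$$\deg x\ge c\max_{i,j}\delta(x_i,x_j)^\eta .$$
*There are only finitely many such solutions of any given degree.*

These solutions are intersections of a hypersurface with special curves. Such intersections are typical, so ZP makes no assertion about them. The method covers two larger classes of hypersurfaces.

**1.2. Definition.** A polynomial is *separated* if it has the form $f_1(X_1)+\dots+f_n(X_n)$. A *torsion point at infinity* is a point $(0:\zeta_1:\dots:\zeta_n)\in\mathbb P^n$ in which each $\zeta_i$ is zero or a root of unity. An algebraic subset of $\mathbb C^n$ is *torsion-free at infinity* if its closure in $\mathbb P^n$ contains no such point.

Let $h$ denote the absolute logarithmic Weil height, and $\langle A\rangle$ the smallest special subvariety containing $A$.

**1.3. Theorem.** *Let $F\in\overline{\mathbb Q}[X_1,\dots,X_n]$ be non-constant. Suppose that either*

(a) *$F=\sum f_i(X_i)$ is separated, or*

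(b) *the hypersurface $F=0$ is torsion-free at infinity.*

*There is $C=C(F)$ with the following property. Let $x\in\overline{\mathbb Q}^n$ be a zero of $F$, and let $J$ be a non-empty set of indices such that the $x_i$, $i\in J$, are non-special and pairwise isogenous. In case* (a) *assume that $\sum_{i\in J}f_i$ is not constant on the curve $\langle(x_i)_{i\in J}\rangle$. Put $H=1+\sum_{i\notin J}h(x_i)$. Then*
$$h(x_i),\ \delta(x_i,x_j)\le(2H\deg x)^C\qquad(i,j\in J).$$

The *defect* of an irreducible variety $A\subset Y(1)^n$ is $\dim\langle A\rangle-\dim A$.

**1.4. Theorem.** *Let $V\subset Y(1)^n$ be a complex algebraic set which is defined by separated polynomials, or is torsion-free at infinity. Then $V$ contains only finitely many maximal subvarieties of defect at most one. In particular ZP holds for $V$ if it is irreducible of codimension two, and so for every linear subvariety of codimension two.*

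The earlier bounds of this kind known to me, for points in varying isogeny classes, concern a fixed *curve*. Habegger and Pila [13] treated asymmetric curves. Daw and Orr [9], Daw, Orr and Papas [10], and Papas [18] used $G$-functions to treat unlikely intersections, and [18] completes the proof of ZP for curves in $Y(1)^3$. In higher dimension there are effective results on special points by Bilu and Kühne [4], Binyamini [7] and Fowler [11]. There are also cases of ZP for varieties not defined over $\overline{\mathbb Q}$ [1, 2].

The authors of [1] cite a preprint of OpenAI [17], which I have not seen. Its title suggests that it may cover Theorem 1.4. The main results here are 1.1 and 1.3, which lie outside the scope of ZP.

The proof of 1.3 runs as follows. Suppose the coordinates have height about $h$, far larger than their degree. Two of them can be very near the cusp at the same place only if their isogeny degree is $h^{o(1)}$ or $h^{2+o(1)}$, and the period theorem allows nothing larger. The equation forces the second alternative to occur. From this we build, with modular units, a number of unexpectedly small height. Two applications of Baker's theorem then give a contradiction.

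Several ingredients have precedents. Bilu and Parent [6] combined modular units with isogeny estimates. Dominant terms of $q$-expansions are exploited in [4, 7]. Baker's theorem was applied at the cusp by Kühne [16] and by Bilu, Masser and Zannier [5]. Lemma 2.1 adapts the way Gaudron and Rémond [12] derive their isogeny estimate. The deduction of 1.4 follows the Pila-Zannier strategy [24] in the form of [14].

Sections 2 and 3 are preparatory. Theorems 1.3 and 1.1 are proved in §§4 and 5, and Theorem 1.4 in §6. We do not prove SGH itself; §7 says where the method stops.

## 2. Isogenous curves near the cusp

For a function $\varphi$ on the places of a number field $K$, put
$$\int\varphi=\sum_v\frac{[K_v:\mathbb Q_v]}{[K:\mathbb Q]}\,\varphi(v).$$
Absolute values extend the usual ones on $\mathbb Q$. Let $\ell(\alpha)$ be the function $v\mapsto\log\max(1,|\alpha|_v)$, so that $h(\alpha)=\int\ell(\alpha)$. Let $1_\infty$ be the indicator function of the archimedean places.

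At an archimedean place we write $x=j(\tau)$ with $\tau$ in the standard fundamental domain $\mathcal F$. Then $|\ell(x)-2\pi\operatorname{Im}\tau|\le8$. By [19],
$$|h(x)-h(x')|\le10+12\log\delta(x,x').\tag{1}$$

We use the period theorem in the following form [12, Théorème 1.3]. Let $(A,L)$ be a polarised abelian variety over $K\subset\mathbb C$, and $\omega\ne0$ a period. Let $B$ be the smallest abelian subvariety whose tangent space contains $\omega$, and suppose it is defined over $K$. Then
$$(\deg_LB)^{1/\dim B}\ll_{\dim A}[K:\mathbb Q]\,\|\omega\|_L^2\,\max\big(1,h_F(A),\log([K:\mathbb Q]\|\omega\|_L^2)\big),$$
where $h_F$ is the stable Faltings height.

**2.1. Lemma.** *Let $x_1,x_2,x_3\in K$ be non-special and isogenous, not necessarily distinct, of height at most $h$, where $h\ge1$. Then*
$$\delta(x_1,x_2)\,\delta(x_1,x_3)\,\delta(x_2,x_3)\ll[K:\mathbb Q]^8h^4.$$

**Proof.** Take curves $E_i/K$ with these invariants. After an extension of degree at most $4$, all homomorphisms between them are defined over $K$. Write $E_i=\mathbb C/\Lambda_i$, where the lattices span the same $\mathbb Q$-space $\Lambda_{\mathbb Q}$. Put $T=\operatorname{Hom}(\Lambda_{\mathbb Q},\mathbb C)$.

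A reduced basis of $\Lambda_i$, with ratio $\tau_i\in\mathcal F$, identifies $E_i^2$ with $T/\operatorname{End}\Lambda_i$. Let $A=\prod E_i^2$ and $\omega=(\iota,\iota,\iota)$, where $\iota\in T$ is the inclusion. The diagonal in $T^3$ gives an abelian surface over $K$,
$$B=T/\mathcal O,\qquad \mathcal O=\bigcap_i\operatorname{End}\Lambda_i.$$
As there is no complex multiplication, the tangent space of an elliptic curve in $B$ consists of the maps killing some line of $\Lambda_{\mathbb Q}$. It cannot contain $\iota$, so $B$ is minimal for $\omega$.

Put $y_i=\operatorname{Im}\tau_i$ and $Y=\max(1,y_1,y_2,y_3)\ll[K:\mathbb Q]h$. Give the two factors of $E_i^2$ the polarisations of degrees $\lceil Yy_i\rceil$ and $\lceil Y/y_i\rceil$. For the principal polarisation the basis vectors have squared norms $1/y_i$ and $|\tau_i|^2/y_i\le2y_i$. Hence $\|\omega\|_L^2\ll Y$.

The Riemann form on $B$ dominates the one pulled back from $E_1^2$, for which $\operatorname{End}\Lambda_1$ has covolume at least $Y^2$. So $\deg_LB\ge Y^2[\operatorname{End}\Lambda_1:\mathcal O]$. Since $h_F(A)\ll h$, the period theorem gives
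$$[\operatorname{End}\Lambda_1:\mathcal O]\ll[K:\mathbb Q]^4h^2 .$$

We compute this index at a prime $p$. In the tree of lattices, the $\Lambda_i\otimes\mathbb Z_p$ are joined to a central vertex $\Lambda_0$ by paths of lengths $k_1,k_2,k_3\ge0$ meeting only there. In a suitable basis of $\Lambda_0$ the paths point towards $(1:0),(0:1),(1:1)$. Then $\mathcal O\otimes\mathbb Z_p$ is defined in $M_2(\mathbb Z_p)$ by
$$p^{k_1}\mid g_{21},\qquad p^{k_2}\mid g_{12},\qquad p^{k_3}\mid g_{11}+g_{12}-g_{21}-g_{22}.$$
All maximal orders have the same volume, so the local index is $p^{k_1+k_2+k_3}$. Its square is the $p$-part of the product to be bounded. ∎

Let $N=\delta(x,x')$. At an archimedean place the points $\tau,\tau'\in\mathcal F$ satisfy $\tau'=(a\tau+b)/(c\tau+d)$, for a primitive integer matrix of determinant $N$. Call the place *transverse* if $c\neq0$. Call every other place, finite or not, *aligned*.

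**2.2. Lemma.** *The function $\min(\ell(x),\ell(x'))$ is $O(\sqrt N)$ at transverse places. Its integral over the aligned places is $O(1+h(x)N^{-1/3})$.*

**Proof.** If $c\ne0$ then $\operatorname{Im}\tau\cdot\operatorname{Im}\tau'\le N$, which gives the first statement.

For $a\mid N$ let $z_a\in\mathbb Q(x,x')$ be the invariant of the quotient of $E_x$ by the subgroup of order $a$ in the kernel of the cyclic isogeny to $E_{x'}$. At an aligned archimedean place we may take $a,d>0$. Then $ad=N$, $z_a=j(a\tau)$, and $a\operatorname{Im}\tau=d\operatorname{Im}\tau'$.

At a finite place with $\ell(x)>0$, both curves become Tate curves. The isogeny is induced by $u\mapsto u^a$, where $q^a=q'^d$ and $ad=N$. So $\ell(z_a)=a\ell(x)=d\ell(x')$.

As $\max(a,d)\ge\sqrt N$, at every aligned place we have
$$\min(\ell(x),\ell(x'))\le N^{-1/2}\sum_{a\mid N}\ell(z_a)+16\cdot1_\infty .$$
Now integrate, using (1) and the divisor bound. ∎

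## 3. Modular units

Fix a number field $k\subset\mathbb C$, and $m$ with $k\cap\mathbb Q(\mu_\infty)\subset\mathbb Q(\mu_m)$. Let $M\ge3$ be a multiple of $m$. In this section $C$ denotes constants depending only on $m$. Write $\mathbf e(z)=e^{2\pi iz}$.

Let $\mathcal A_M$ be the ring of modular functions for $\Gamma(M)$ which are holomorphic on $\mathbb H$ and have Fourier coefficients in $k(\mu_M)$. For $f\in\mathcal A_M$ and $\gamma\in{\rm SL}_2(\mathbb Z)$, let $f_\gamma(t)$ be the expansion of $f\circ\gamma$ in $t=\mathbf e(\tau/M)$.

Suppose $x=j(\tau_0)$ is algebraic. The values $f(\tau_0)$ generate a field of degree at most $M^4$ over $k(x)$; let $K$ contain it. Let $v$ be a place of $K$ which is archimedean or has $\ell(x)>0$. In the first case put $t_v=\mathbf e(\tau/M)$, with $\tau\in\mathcal F$ as in §2. In the second let $t_v^M$ be the Tate parameter. Then there is $\gamma_v$ such that, in $\mathbb C_v$,
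$$f(\tau_0)=f_{\gamma_v}(t_v)\quad(f\in\mathcal A_M),\qquad -M\log|t_v|_v=\ell(x)+O(1_\infty).\tag{2}$$
Indeed $f\mapsto f(\tau_0)$ and $f\mapsto f_1(t_v)$ agree on $k(\mu_M)[j]$, so they differ by an element of the covering group. At the remaining places choose $\gamma_v$ arbitrarily.

We need a case of the Manin-Drinfeld theorem in which the order of the divisor is polynomial in $M$. Let $s$ be an even function on the primitive vectors of $(\mathbb Z/M)^2$, with integer values in $[0,M^3]$, such that
$$s(\nu u)=s(u)\quad\text{for all units }\nu\equiv1\bmod m.\tag{3}$$
Write $s(\gamma)$ for its value at the first column of $\gamma$. Put $B(y)=\{y\}^2-\{y\}+1/6$.

**3.1. Lemma.** *There are integers $w\ge1$ and $c_a$, for $a\in(\mathbb Z/M)^2$, of absolute value at most $M^C$, such that*
$$\sum_ac_aB(a\cdot u/M)=w\,s(u)\quad\text{for all primitive }u.$$

**Proof.** By (3) we can write $s=\sum_\chi s_\chi$, over the even characters modulo $m$, with $s_\chi(\nu u)=\chi(\nu)s_\chi(u)$. Put
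$$L_\chi=\pi^{-2}L(2,\chi)\prod_{p\mid M}(1-\chi(p)p^{-2}).$$
Since $\chi$ is even, $\pi^{-2}L(2,\chi)$ is a non-zero algebraic number. So $1/L_\chi$ lies in a fixed number field, and its denominator and conjugates are at most $M^C$.

Let $G=\sum_\chi s_\chi/L_\chi$ on primitive vectors, and $G=0$ elsewhere. Put $\hat G(a)=M^{-2}\sum_uG(u)\mathbf e(-a\cdot u/M)$. The Fourier series $B(y)=(2\pi^2)^{-1}\sum_{\nu\ne0}\mathbf e(\nu y)/\nu^2$ gives, for primitive $u$,
$$\sum_a\hat G(a)B(a\cdot u/M)=\pi^{-2}\sum_{\nu\ge1,\ (\nu,M)=1}\frac{G(\nu u)}{\nu^2}=s(u).$$
The $\hat G(a)$ lie in a field of degree $O(M)$. Their common denominator and conjugates are at most $M^C$. Clear denominators and take the trace to $\mathbb Q$. ∎

Let $\Delta(q)=q\prod_{\nu\ge1}(1-q^\nu)^{24}$.

**3.2. Proposition.** *Suppose $s\neq0$. There are positive integers $W,r\le M^C$ and a unit $U\in\mathcal A_M$ with the following properties.*

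(i) *For every $\gamma$,*
$$\Delta(t^M)^rU_\gamma(t)=\beta_\gamma\,t^{Ws(\gamma)}\psi_\gamma(t).$$
*Here $\beta_\gamma\ne0$ has height at most $M^C$, and $\psi_\gamma\in1+t\,\mathbb Z[\mu_M][[t]]$. Every conjugate of $\psi_\gamma$ is bounded by $\exp(M^C)$ on $|t|\le1/2$.*

(ii) *With $x,\tau_0$ as above,*
$$\int\Big|\log|U(\tau_0)|_v-\Big(r-\frac{Ws(\gamma_v)}M\Big)\ell(x)\Big|\le M^C.$$

**Proof.** We recall the properties of the Siegel functions $g_a$, for $a=(a_1,a_2)\in M^{-1}\mathbb Z^2\setminus\mathbb Z^2$; see [15, Ch. 2] and [6]. The power $g_a^{12M}$ is a unit of $\mathcal A_M$ depending only on $a$ modulo $\mathbb Z^2$, and $g_a^{12M}\circ\gamma=g_{a\gamma}^{12M}$. Both $g_a$ and $M/g_a$ are integral over $\mathbb Z[j]$. For $0\le a_1<1$, up to a root of unity,
$$g_a=q^{B(a_1)/2}\prod_{\nu\ge0}\big(1-q^{\nu+a_1}\mathbf e(a_2)\big)\big(1-q^{\nu+1-a_1}\mathbf e(-a_2)\big).$$

With the integers of 3.1, put
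$$U=\prod_{a\ne0}g_{a/M}^{12Mc_a},\qquad r=Mc_0,\qquad W=6M^2w.$$
The product expansion gives (i). The orders $Ws(\gamma)-Mr$ of $U$ at the cusps sum to zero, so $r>0$.

At the places covered by (2), the product gives the expression in (ii) with error at most $M^C|\log|M|_v|$. At the other places $x$ is integral, and the integrality statement gives the same bound. ∎

## 4. Proof of Theorem 1.3: clusters

Let $F$ have degree $D$, leading form $F_0$, and coefficients in $k$. By Lemma 2.1 it suffices to bound $h=\max_{i\in J}h(x_i)$. If there is no such bound, there is a sequence of points $x$, with $J$ fixed, along which
$$h\to\infty,\qquad H\deg x\le h^{o(1)}.$$
In §§4 and 5 everything depends on the term of this sequence, and we discard finitely many terms when necessary.

**4.1. Orders of magnitude.** We call a quantity

- *small* if its absolute value is at most $h^{o(1)}$;
- *negligible* if it is $O(h^{1-\epsilon})$ for some fixed $\epsilon>0$;
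- *large* if it is at least $h^{1-o(1)}$;
- *tiny* if its absolute value is at most $\exp(-h^{1-o(1)})$.

A function $\varphi$ on places is small, or negligible, if $\int|\varphi|$ is so. All algebraic numbers below lie in a field $K$ of small degree. Hence the values of a small or negligible function are themselves small or negligible. In particular, if $\alpha\ne0$ has negligible height, then $\log|\alpha|_v$ is negligible for every $v$.

Call a series $\varphi=\sum_{\nu\ge\nu_0}\alpha_\nu t^\nu$ over $K$ *tame* if $\nu_0$ is small and
$$\log|\alpha_\nu|_v\le(\nu-\nu_0+1)\sigma(v)$$
for all $\nu,v$ and some small function $\sigma\ge0$. The $q$-expansion of $j$ is tame. So are the series in 3.2(i) when $M$ is small. Tameness is preserved by sums, products, and substitutions $t\mapsto\zeta t^p$ with $\zeta$ a root of unity and $p\ge1$ small.

A coefficient of small index in a tame series has small height. If $\nu_1$ is small and $\alpha_\nu=0$ for $\nu<\nu_1$, summing a geometric series gives a small function $\sigma_1\geq 0$ such that
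$$|\varphi(t)-\alpha_{\nu_1}t^{\nu_1}|_v\le e^{\sigma_1(v)}|t|_v^{\nu_1+1}\quad\text{whenever }\log|t|_v<-\sigma_1(v).\tag{4}$$

**4.2. Clusters.** By Lemma 2.1 we may pass to a subsequence on which, for $i,j,l\in J$,
$$\frac{\log\delta(x_i,x_j)}{\log h}\to\epsilon_{ij}\in[0,2],\qquad \epsilon_{ij}+\epsilon_{il}+\epsilon_{jl}\le4.$$
By (1), $h(x_i)=h+O(\log h)$ for $i\in J$.

The $\epsilon_{ij}$ satisfy the triangle inequality, so $\epsilon_{ij}=0$ is an equivalence relation. We call its classes *clusters*. Two clusters are *opposite* if $\epsilon_{ij}=2$ between them. By the displayed inequality, a cluster has at most one opposite. By Lemma 2.2,
$$\min(\ell(x_i),\ell(x_j))\ \text{is negligible if }0<\epsilon_{ij}<2.\tag{5}$$
The same holds if $j\notin J$, since $H$ is small.

Let $M$ be $3mD$ times the product of all $\delta(x_i,x_j)$ with $\epsilon_{ij}=0$. It is small.

Given a cluster $I$, choose one of its coordinates and call it $x_I=j(\tau_0)$. Write $x_i=j(g_i\tau_0)$ for $i\in I$, with $g_i$ an integer matrix whose determinant divides $M$. Define $f\in\mathcal A_M$ as follows. In case (a), put $f=\sum_{i\in I}f_i(j\circ g_i)$. In case (b), let $f$ be $F_0$ evaluated at $j\circ g_i$ for $i\in I$ and at $0$ in the other coordinates. Put
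$$R=\ell(f(\tau_0)),\qquad s(\gamma)=\max(0,-\operatorname{ord}_tf_\gamma)\le M^3.$$

**4.3. Lemma.** *The function $s$ satisfies* (3), *and*
$$R=s(\gamma_v)\,\ell(x_I)/M+\text{small}.$$
*In case* (b), *$f$ is non-constant and $R=D\max_{i\in I}\ell(x_i)+\text{small}$.*

**Proof.** We have $j(g_i\gamma\tau)=j((a\tau+b)/d)$, where $(a,b),(0,d)$ is the Hermite basis of the lattice $\mathbb Z^2g_i\gamma\supset M\mathbb Z^2$. Its expansion is that of $j$ at $q=\mathbf e(b/d)t^{Ma/d}$. So $f_\gamma$ is tame, uniformly in $\gamma$.

Multiplying $\gamma$ on the right by a matrix congruent to $\operatorname{diag}(\nu,\nu^{-1})$ modulo $M$ preserves $a,d$ and replaces $b$ by $\nu^{-2}b$. If $\nu\equiv1\bmod m$, this transforms $f_\gamma$ by an automorphism of $k(\mu_M)$ over $k$. That proves (3).

Where $-\log|t_v|_v$ exceeds a suitable small function, the formula for $R$ follows from (2) and (4). One such function serves for all $\gamma$, as there are at most $M^3$ classes modulo $M$. At the other places both sides are bounded by a small function, because $\ell(x_i)\ll M(\ell(x_I)+1_\infty)$.

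In case (b), let $p$ be the greatest pole order of the $(j\circ g_i)_\gamma$. The coefficient of $t^{-Dp}$ in $f_\gamma$ is the value of $F_0$ at a torsion point at infinity, so it is non-zero. Thus $s(\gamma)=Dp>0$. Now compare the formula for $R$ with the same formula for each $j\circ g_i$. ∎

If $f$ is non-constant, Proposition 3.2 gives small $W,r\geq 1$ and a unit $U$ with
$$\log|U(\tau_0)|=r\,\ell(x_I)-WR+\text{small}.\tag{6}$$
By the product formula,
$$W\int R=rh+\text{small}.\tag{7}$$
In particular $\int R$ is large.

Some cluster $I$ has $f$ non-constant; in case (a) this is our hypothesis. Fix such a cluster. Primes will denote the objects attached to its opposite.

**4.4. Lemma.** *The cluster $I$ has an opposite $I'$, the function $f'$ is non-constant, and $R-R'$ is negligible. In case* (a) *the number $\phi=f(\tau_0)+f'(\tau_0')$ has negligible height.*

**Proof.** If there is no opposite, put $I'=\emptyset$, $f'=0$ and $R'=0$ for the moment. Let $\mu,\mu',\mu''$ be the maxima of $\ell(x_i)$ over $I$, over $I'$, and over all other indices; an empty maximum is $0$. By (5), $\min(\max(\mu,\mu'),\mu'')$ is negligible.

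In case (a), $\phi=\sum_{i\in I\cup I'}f_i(x_i)=-\sum_{i\notin I\cup I'}f_i(x_i)$. Hence
$$\ell(\phi)\le D\min(\max(\mu,\mu'),\mu'')+\text{small}.$$
So $\ell(\phi)$ is negligible, and so is $R-R'$.

In case (b), $f(\tau_0)=f(\tau_0)-F(x)$ is a sum of monomials, each of which has degree less than $D$ or involves a coordinate outside $I$. Hence
$$D\mu\le(D-1)\max(\mu,\mu',\mu'')+\max(\mu',\mu'')+\text{small}.$$
It follows that $\mu\le\max(\mu',\mu'')+\text{small}$, and so $\mu-\mu'\le\min(\mu,\mu'')+\text{small}$. The same holds with $\mu$ and $\mu'$ exchanged. Again $R-R'$ is negligible.

In both cases $\int R'$ is therefore large. So $I'$ is non-empty and $f'$ is non-constant. ∎

## 5. Proof of Theorems 1.3 and 1.1: opposite clusters

We use Baker's theorem [3, Theorem 1] as follows. Let
$$\Lambda=\beta_0+\beta_1\log\alpha_1+\beta_2\log\alpha_2\ne0,$$
with principal logarithms and all the numbers in $K$. Suppose the naive heights of the $\alpha_i$ are at most $A\ge4$, and those of the $\beta_i$ are at most $B\ge4$. Then
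$$\log|\Lambda|\ge-(2[K:\mathbb Q]\log A)^{O(1)}\log B .$$
In our terms: *if the $\alpha_i$ have small height and the $\beta_i$ have negligible height, then $\Lambda$ is not tiny.*

**5.1. A number of negligible height.** Raising $U$ and $U'$ to small powers, we may assume $W=W'$. By (7) and Lemma 4.4, $(r-r')h$ is then negligible, so $r=r'$.

Let $N=\delta(x_I,x_{I'})=h^{2+o(1)}$. Choose lattices $\Lambda'\subset\Lambda$, with invariants $x_{I'}$ and $x_I$, whose quotient is cyclic of order $N$. The ratio of discriminants $\vartheta=\Delta(\Lambda')/\Delta(\Lambda)$ lies in $\mathbb Q(x_I,x_{I'})$. We claim that
$$\log|\vartheta|=\ell(x_I)-\ell(x_{I'})+\text{small}.$$
At a finite place, pass to semistable models. Then $\vartheta$ is the ratio of the minimal discriminants divided by $u^{12}$, where the multiplier $u$ of the isogeny on Néron differentials divides $N$. At an archimedean place, with the notation of §2 and $\lambda=c\tau+d$, we have
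$$\vartheta=\lambda^{-12}\frac{\Delta(q')}{\Delta(q)},\qquad|\lambda|^2=N\frac{\operatorname{Im}\tau}{\operatorname{Im}\tau'}.\tag{8}$$
Both imaginary parts are at most $h^{1+o(1)}$, so $\log|\lambda|$ is small. This proves the claim.

Put
$$\theta=\vartheta^{\,r}\,U'(\tau_0')/U(\tau_0).$$
By (6), $\log|\theta|=W(R-R')+\text{small}$. Hence *$\theta$ has negligible height.*

**5.2. Choice of a place.** The integral of $\min(R,R')$ is large. By Lemmas 4.3 and 2.2, the places aligned for the pair $x_I,x_{I'}$ contribute a negligible amount. So there is a transverse place at which $R$ and $R'$ are both large.

From now on we embed $K$ in $\mathbb C$ by this place, and drop the subscripts $v$ and $\gamma_v$. Thus $s,s'$ are small positive integers, and $f,f',\psi,\psi'$ are tame series. The numbers $t=\mathbf e(\tau/M)$ and $t'=\mathbf e(\tau'/M)$ are tiny. We have $c\ne0$, and (8) shows that $a,b,c,d$ are at most $h^{O(1)}$ in absolute value. By (2), (8) and 3.2(i),
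$$\theta\lambda^{12r}=\frac{\beta'}{\beta}\left(\frac{t'^{s'}}{t^s}\right)^W\frac{\psi'(t')}{\psi(t)}.\tag{9}$$

**5.3. Lemma.** *We have $t'^{s'}/t^s=\rho\,(1+\text{tiny})$, where $\rho\ne0$ is algebraic, of small degree and small height. In case* (b), *$\rho$ is not a root of unity.*

**Proof.** In case (a) we have $f(t)+f'(t')=\phi$, and $\log^+|\phi|$ is negligible. By (4) we may take $\rho=-\alpha'/\alpha$, where $\alpha,\alpha'$ are the leading coefficients of $f,f'$.

In case (b), write $s=Dp$ and $s'=Dp'$. Then
$$x_i=t^{-p}(\zeta_i+\text{tiny})\quad(i\in I),\qquad x_i=t'^{-p'}(\zeta_i+\text{tiny})\quad(i\in I').$$
Each $\zeta_i$ is zero or a root of unity, and neither of the vectors $\zeta_I,\zeta_{I'}$ is zero. By (5), $\log^+|x_i|$ is negligible for the other indices.

Put $u=t'^{p'}/t^p$. By Lemma 4.4, $\log|u|$ is negligible. Multiplying $F(x)=0$ by $t'^{s'}$ shows that $Q(u)$ is tiny, where
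$$Q(X)=F_0(X\zeta_I,\zeta_{I'},0).$$
Hypothesis (b) is invariant under Galois conjugation. So $Q$ has degree $D$, and none of its roots is zero or a root of unity. Its coefficients have small height. Hence $u=\rho_0(1+\text{tiny})$ for some root $\rho_0$, and we take $\rho=\rho_0^D$. ∎

**5.4. End of the proof in case (b).** By Lemma 5.3 we can write
$$s'\tau'-s\tau=\kappa+\xi,$$
where $\mathbf e(\kappa/M)=\rho$, $\kappa$ is small and $\xi$ is tiny. By (9), $\lambda=\lambda_1(1+\text{tiny})$ for some $\lambda_1$ satisfying
$$\theta\lambda_1^{12r}=\beta'\rho^W/\beta.\tag{10}$$
This number has small degree and negligible height.

Since $\lambda(a-c\tau')=N$, we have
$$P(\lambda)=\kappa+\xi,\qquad\text{where}\quad P(X)=\frac{s'(a-N/X)-s(X-d)}{c}.\tag{11}$$
So $2\pi i(\kappa-P(\lambda_1))$ is tiny. It is a linear form in $\log\rho$ and $\log(-1)$, with coefficients of negligible height. By Baker's theorem it vanishes:
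$$P(\lambda_1)=\kappa.\tag{12}$$

Thus $\kappa$ and $\mathbf e(\kappa/M)$ are both algebraic. By the Gelfond-Schneider theorem $\kappa$ is rational, so $\rho$ is a root of unity. In case (b) this contradicts Lemma 5.3.

**5.5. End of the proof in case (a).** We determine $\xi$ to first order in two ways: from the equation, and from $\theta$.

As $\rho$ has small degree, it has small order. So $\kappa$ has small numerator and denominator. Also $\xi\ne0$, for otherwise (11) would make $\tau$ quadratic and $x_I$ special. Put
$$z=\mathbf e\Big(\frac{\tau}{Ms'}\Big),\qquad\zeta=\mathbf e\Big(\frac{\kappa}{Ms'}\Big),\qquad\eta=\frac{2\pi i\,\xi}{Ms'}.$$
Then $t=z^{s'}$ and $t'=\zeta z^se^\eta$, and $z,\eta$ are tiny and non-zero.

*The equation.* Consider the series
$$g(Z)=f(Z^{s'})+f'(\zeta Z^s)-\phi.$$
Since $f(t)+f'(t')=\phi$, we have
$$g(z)=f'(\zeta z^s)-f'(\zeta z^se^\eta)=s'\alpha'(\zeta z^s)^{-s'}\,\eta\,(1+\text{tiny}).$$
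So $g$ is not the zero series.

Substitute $Z=\mathbf e(w/Ms')$. Then $g$ becomes a polynomial of degree at most $D$ in at most $n$ functions $j(Gw)$, where the $G$ are integer matrices of small determinant. It is therefore a modular function of small level, with a small number of poles counted with multiplicity. Hence its order at $Z=0$ is small, and its leading coefficient has negligible height. Applying (4) to the non-constant part of $g$, we obtain
$$\eta=\alpha_1z^\nu(1+\text{tiny}).\tag{13}$$
Here $\alpha_1\ne0$ has negligible height, and $\nu$ is a small integer, positive because $\eta$ is tiny.

*The number $\theta$.* Dividing (9) by (10) gives
$$(\lambda/\lambda_1)^{12r}=e^{Ws'\eta}\,\psi'(t')/\psi(t).\tag{14}$$
By (11) and (12),
$$\xi=(\lambda-\lambda_1)(P_1+\text{tiny}),\qquad P_1=(s'N/\lambda_1^2-s)/c.$$
Since $|\operatorname{Im}\lambda|=|c|\operatorname{Im}\tau$ is large, $\lambda_1$ is not real, and so $P_1\ne0$. The number $\alpha_2=12rMs'/(\lambda_1P_1)$ is non-zero and has negligible height. The left side of (14) equals
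$$1+\Big(\frac{\alpha_2}{2\pi i}+\text{tiny}\Big)\eta.$$
On the right side, $\psi'(t')=\psi'(\zeta z^s)+\eta\cdot\text{tiny}$ and $\psi(t)=1+\text{tiny}$. Using (13), we get
$$\psi'(\zeta z^s)-\psi(z^{s'})=\Big(\alpha_1\Big(\frac{\alpha_2}{2\pi i}-Ws'\Big)+\text{tiny}\Big)z^\nu .$$

*Comparison.* The left side is the value at $z$ of a tame power series $\sum b_lZ^l$. If its first non-zero coefficient had index $l<\nu$, then $b_l$ would be tiny by (4). This is impossible for a non-zero number of small height. So (4) applies with index $\nu$, and shows that
$$\alpha_1\alpha_2-2\pi i\,(b_\nu+\alpha_1Ws')$$
is tiny. It is non-zero, because $\alpha_1\alpha_2\ne0$ and $\pi$ is transcendental. This contradicts Baker's theorem, and Theorem 1.3 is proved. ∎

**5.6. Proof of Theorem 1.1.** Choose $i$ with $N=\delta(x_1,x_i)$ maximal. We can parametrise $\langle x\rangle$ so that its first coordinate is $j(\tau)$ and its $i$th is $j(N\tau)$. Each coordinate has the form $j((a\tau+b)/d)$ with $ad\le N$. As the coordinates are distinct, all but the $i$th have pole order $a/d<N$ at $i\infty$.

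So $\sum a_lX_l^D$ is not constant on $\langle x\rangle$. This curve is defined over $\overline{\mathbb Q}$, hence $x$ is algebraic. Theorem 1.3, with $H=1$, gives the inequality and bounds the height in terms of the degree. Northcott's theorem gives the finiteness. ∎

## 6. Proof of Theorem 1.4

For irreducible $V\subset Y(1)^n$, a subvariety $A\subset V$ is *atypical* if its defect is less than the codimension of $V$. ZP asserts that there are only finitely many maximal atypical subvarieties. So the last sentence of 1.4 follows from the finiteness statement before it.

Let $V$ be as in 1.4, defined over a finitely generated field $k$. Suppose $\langle x\rangle$ is a curve. Let $\Theta(x)$ be the maximum of the absolute discriminants of the special coordinates of $x$ and of the numbers $\delta(x_i,x_j)$ for its non-special coordinates.

**6.1. Proposition.** *There are $c,\eta>0$ such that $[k(x):k]\ge c\,\Theta(x)^\eta$ whenever $x\in V$ and $\langle x\rangle$ is a curve not contained in $V$.*

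**Proof.** The algebraic coordinates of $x$ generate a number field of degree $O([k(x):k])$. By Siegel's class number bound, the discriminants and heights of the special coordinates are polynomially bounded in $[k(x):k]$. If the other coordinates are transcendental, their isogeny degrees are polynomially bounded in $[k(x):k]$ by [21, Lemma 7.3].

So let $x$ be algebraic. Expand the coefficients of the equations of $V$ in a basis over $\overline{\mathbb Q}$. This gives an algebraic set $V_0\subset V$, defined over a number field $k_0$, which contains all algebraic points of $V$.

In the separated case $V_0$ is defined by finitely many separated polynomials. One of them is not constant on $\langle x\rangle$, and Theorem 1.3(a) applies.

In the other case, let $G_0,\dots,G_l$ be forms over $k_0$, all of the same degree, which define the projective closure of $V_0$. Choose an algebraic $\alpha$ of degree greater than $l$ over $k_0(\mu_\infty)$. Then $\sum\alpha^iG_i$ vanishes at no torsion point at infinity, and Theorem 1.3(b) applies. ∎

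**6.2. Proposition.** *Only finitely many points of $V$ are maximal subvarieties of defect at most one.*

**Proof.** The special ones are finite in number by the André-Oort theorem [20]. For any other such $x$, the curve $\langle x\rangle$ is not contained in $V$, so it meets $V$ in a finite set. It therefore suffices to bound $\Theta=\Theta(x)$. We may fix the set $J$ of non-special coordinates, and assume $1\in J$.

Let $Z$ be the set of pairs $(u,z)$, where $u=((g_i)_{i\in J},(w_i)_{i\notin J})$ with $g_i\in{\rm GL}_2^+(\mathbb R)$ and $w_i\in\mathbb H$, and where $z\in\mathcal F^n$ satisfies
$$j(z)\in V,\qquad z_i=g_iz_1\ \ (i\in J),\qquad z_i=w_i\ \ (i\notin J).$$
This set is definable in $\mathbb R_{\rm an,exp}$. Every conjugate of $x$ over $k$ is again maximal, with the same $\Theta$. It gives a point of $Z$ in which the real coordinates of $u$ have degree at most $2$ and multiplicative height $\ll\Theta^{O(1)}$; see [13, §5] and [20]. By 6.1 we obtain $\gg\Theta^\eta$ distinct $z$.

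For large $\Theta$ we apply the Counting Theorem [23] in the form [14, Corollary 7.2]. It yields a continuous path in $Z$, analytic on its interior, along which $u$ is semi-algebraic and $z$ is non-constant. Moreover $j(z)$ starts at a conjugate $x'$ of $x$.

Let $A\subset V$ be the Zariski closure of $j(z)$ along the path. It is irreducible and strictly contains $x'$. Let $A^{\rm ws}$ be the smallest weakly special variety containing $A$, and let $e$ be the transcendence degree over $\mathbb C$ of the functions $z_i$ on the path. The Ax-Schanuel theorem [22] gives
$$\dim A^{\rm ws}+1\le\dim A+e.$$

The $z_i$ are rational in $u$ and $z_1$, so $e\le2$. If no $z_i$ with $i\in J$ is constant, then $A^{\rm ws}$ is special, and $A$ has defect at most one. If one of them is constant, then $e\le1$, so $A$ is weakly special. Its constant coordinates are coordinates of $x'$, so again its defect is at most one. Both cases contradict the maximality of $x'$. ∎

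**6.3. Proof of Theorem 1.4.** Let $A\subset V$ be maximal of defect at most one. It is optimal in the sense of [14]. By [14, Propositions 4.5 and 6.6], which are unconditional in view of [22], we have $A^{\rm ws}=\{y\}\times T$ after reordering coordinates. Here $T$ is special with no constant coordinate, and belongs to a finite set depending only on $V$. Fix $T$. The defect of $A$ is
$$\dim\langle y\rangle+\dim T-\dim A.$$

Suppose first that $A=\{y\}\times T$. Then $y$ is a maximal subvariety of defect at most one in
$$V_T=\{y:\{y\}\times T\subset V\}.$$
If $\dim T=0$, then $V_T=V$ and 6.2 applies. Let $\dim T>0$. In the separated case $V_T$ is empty or again defined by separated polynomials, so 6.2 applies to it. In the other case $V_T$ is empty. Indeed $T$ contains a curve $\tau\mapsto(j(g_i\tau))_i$, and letting $\tau\to i\infty$ gives a torsion point at infinity in the closure of $\{y\}\times T$.

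Otherwise $y$ is special and $\dim A=\dim T-1$. Each $y$ accounts for finitely many such $A$. Suppose that infinitely many $y$ occur. By [20] their Zariski closure has a special component $S$ of positive dimension. The closure of the union of the $A$ lying over $S$ has a component $B$ which contains one of them for a dense set of $y\in S$. Then
$$B\subset V\cap(S\times T),\qquad\dim B\ge\dim S+\dim T-1.$$
So $B$ has defect at most one, contrary to the maximality of those $A$. ∎

## 7. How far is this from SGH?

Theorem 1.3 does not give SGH, nor its conclusion on an arbitrary hypersurface. The hypotheses on $F$ ensure that a cluster near the cusp is balanced by other coordinates which are equally near it. This fails on a general curve of bidegree $(D,D)$ in $Y(1)^2$, where one coordinate can tend to infinity while the other stays bounded.

The restriction to a single isogeny class of unknown height is also essential to the argument. With several classes, the balancing may take place between coordinates that are not isogenous, and Lemma 2.2 then gives no information. This is why Theorem 1.4 stops at defect one.

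## References

1. V. Aslanyan, G. A. Dill, S. Eterović and G. Fowler, Generic Zilber-Pink for Shimura varieties, arXiv:2612.22702.
2. V. Aslanyan, S. Eterović and G. Fowler, Modular Zilber-Pink for geometrically generic varieties, arXiv:2509.03160.
3. A. Baker, The theory of linear forms in logarithms, in *Transcendence Theory: Advances and Applications*, Academic Press, 1977, 1–27.
4. Y. Bilu and L. Kühne, Linear equations in singular moduli, arXiv:1712.04027.
5. Y. Bilu, D. Masser and U. Zannier, An effective "theorem of André" for CM-points on a plane curve, *Math. Proc. Cambridge Philos. Soc.* **154** (2013), 145–152.
6. Y. Bilu and P. Parent, Serre's uniformity problem in the split Cartan case, *Annals* **173** (2011), 569–584.
7. G. Binyamini, Some effective estimates for André-Oort in $Y(1)^n$, with an appendix by E. Kowalski, arXiv:1809.05302.
8. E. Bombieri, D. Masser and U. Zannier, Anomalous subvarieties: structure theorems and applications, *IMRN* **2007**, No. 19.
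9. C. Daw and M. Orr, Zilber-Pink in a product of modular curves assuming multiplicative degeneration, *Duke Math. J.* **174** (2025), 2877–2926.
10. C. Daw, M. Orr and G. Papas, Some new cases of Zilber-Pink in $Y(1)^3$, arXiv:2510.09603.
11. G. Fowler, A uniform effective André-Oort result, arXiv:2609.18934.
12. É. Gaudron and G. Rémond, Théorème des périodes et degrés minimaux d'isogénies, *Comment. Math. Helv.* **89** (2014), 343–403.
13. P. Habegger and J. Pila, Some unlikely intersections beyond André-Oort, *Compositio* **148** (2012), 1–27.
14. P. Habegger and J. Pila, O-minimality and certain atypical intersections, *Ann. Sci. ENS* **49** (2016), 813–858.
15. D. Kubert and S. Lang, *Modular Units*, Grundlehren **244**, Springer, 1981.
16. L. Kühne, An effective result of André-Oort type, *Annals* **176** (2012), 651–671.
17. OpenAI, Effective Zilber-Pink for mixed Shimura varieties, preprint, 11 December 2026, as cited in [1].
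18. G. Papas, The Zilber-Pink conjecture for curves in $Y(1)^3$, arXiv:2611.39180.
19. F. Pazuki, Modular invariants and isogenies, arXiv:1611.01094.
20. J. Pila, O-minimality and the André-Oort conjecture for $\mathbb C^n$, *Annals* **173** (2011), 1779–1840.
21. J. Pila, On a modular Fermat equation, *Comment. Math. Helv.* **92** (2017), 85–103.
22. J. Pila and J. Tsimerman, Ax-Schanuel for the $j$-function, *Duke Math. J.* **165** (2016), 2587–2605.
23. J. Pila and A. J. Wilkie, The rational points of a definable set, *Duke Math. J.* **133** (2006), 591–616.
24. J. Pila and U. Zannier, Rational points in periodic analytic sets and the Manin-Mumford conjecture, *Rend. Lincei Mat. Appl.* **19** (2008), 149–162.
25. R. Pink, A common generalization of the conjectures of André-Oort, Manin-Mumford, and Mordell-Lang, manuscript, 2005.
26. B. Zilber, Exponential sums equations and the Schanuel conjecture, *J. London Math. Soc.* **65** (2002), 27–44.
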